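# The single-face formula for the f-invariant without boundary value problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Von Bodecker showed that the f-invariant of the corner of a fibred manifold can be computed from an eta form on one face. His proof uses the Atiyah–Patodi–Singer theorem, the vanishing of odd complex bordism groups, and the Bismut–Cheeger index theorem for families with boundary. We prove the same result without any of them. Every Dirac operator we analyse acts on a closed manifold. The main step is to double the fibre, multiply it by a circle, and compute in two ways the effect of changing the connection on a trivial line bundle.

## 1. The theorem

Fix $N>1$ and a primitive $N$-th root of unity $\zeta$, and put $\mathcal O=\mathbb Z[\zeta,1/N]$. Let $\mathrm{MF}_k$ be the modular forms of weight $k$ for $\Gamma=\Gamma_1(N)$ with expansion in $\mathcal O[[q]]$. The divided congruences are
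$$\mathrm{DC}_k=\mathcal O[[q]]\cap\sum_{i\le k}\mathrm{MF}_i\otimes\mathbb Q .$$
The elliptic genus $Ell$ is the multiplicative class of the series
$$\frac{x}{1-e^{-x}}\,\frac{1-\zeta e^{-x}}{1-\zeta}\prod_{j\ge1}\frac{(1-q^j)^2(1-q^je^x/\zeta)(1-\zeta q^je^{-x})}{(1-q^je^x)(1-q^je^{-x})(1-q^j/\zeta)(1-\zeta q^j)},\tag{1}$$
whose $x^i$-coefficient lies in $\mathrm{MF}_i\otimes\mathbb Q$ [HBJ]. Put $Ell_0=Ell|_{q=0}$ and $\widetilde{Ell}=Ell-Ell_0$. Complex bundles carry unitary connections, and characteristic classes also denote their Chern–Weil forms.

A *$(U,fr)^2_f$-manifold* is a fibre bundle $\pi:Z\to B$, with $\dim Z=2n+2$, whose base and fibre are compact even-dimensional manifolds with boundary. Write $Y\to B$ for the fibrewise boundary. The structure includes

- a complex bundle $E$, stably isomorphic to $TB$ and trivialised over $\partial B$;
- a complex bundle $E_2$, stably isomorphic to $T(Z/B)$ and trivialised over $Y$.

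The connections preserve the trivialisations and are of product type near the faces. Put $E_1=\pi^*E$. Laures' f-invariant [La] of the framed corner $M=Y|_{\partial B}$ is the class of
$$\Phi=\big\langle (Ell(E_1)-1)(Ell_0(E_2)-1),[Z,\partial Z]\big\rangle$$
modulo $\mathrm{DC}_{n+1}+\mathrm{MF}_0\otimes\mathbb Q+\mathrm{MF}_{n+1}\otimes\mathbb Q$.

A *representative of $\hat e_\Gamma$* is a form on $B$ that differs from $\int_{Z/B}Ell_0(E_2)$ by a closed form with class in $ch(K(B)\otimes\mathcal O)$.

Choose a vertical metric and a horizontal distribution, both of product type near $Y$. Let $\eth^\Gamma$ be the fibrewise $\mathrm{Spin}^c$ Dirac operator twisted by $(1-\zeta)^{-\mathrm{rk}E_2}\Lambda_{-\zeta}E_2^*$, and let $\eth^\Gamma_Y$ be its boundary operator. The index form $\mathcal I^\Gamma$ of $\eth^\Gamma$ differs from $Ell_0(E_2)$ only in the connection used for $\hat A$. Let $cs$ be the resulting Chern–Simons form, so that $d\,cs=Ell_0(E_2)-\mathcal I^\Gamma$.

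**Theorem** (von Bodecker [vB08]).

**(a)** *Let $X$ be a compact manifold of dimension $2m$ with complex bundles $E_1,E_2,F$ such that $E_1\oplus E_2\cong TX$ stably. Suppose $E_1$ and its connection are trivialised over $\partial X$. Then*
$$\int_X\widetilde{Ell}(E_1)\,Ell_0(E_2)\,ch(F)\in \mathrm{DC}_m .$$

**(b)** *For a $(U,fr)^2_f$-manifold, $\int_B\hat e_\Gamma\,\widetilde{Ell}(E)$ lies in $\mathrm{DC}_{n+1}\otimes\mathbb Q$. Modulo $\mathrm{DC}_{n+1}$ it is independent of the representative of $\hat e_\Gamma$, and it represents $f(M)$.*

**(c)** *(Single-face formula.) If $\ker\eth^\Gamma_Y$ has constant rank, then*
$$f(M)\equiv\int_B\Big(\hat\eta(\eth_Y^\Gamma)+\tfrac12ch(\ker\eth^\Gamma_Y)+\int_{Y/B}cs\Big)\,\widetilde{Ell}(E).$$

### Previous proofs

In [vB08], part (a) is deduced from the Atiyah–Singer theorem, the Atiyah–Patodi–Singer theorem [APS], and $\Omega^U_{odd}(BU\times BU)=0$. Von Bodecker later observed that integrality statements of this kind follow from relative K-theory [vB14, Lemma 1], citing Stong [St]. I follow that observation for (a), which then gives (b).

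The deep input is the one needed for (c): the index theorem for families with boundary. Bismut and Cheeger proved it by analysis on cones [BC90], and Melrose and Piazza by the b-calculus [MP]. Bunke and Naumann [BN] indicate another route to (c), through index theory on manifolds with corners and adiabatic limits. I know of no earlier proof of (c) that avoids index theory on manifolds with boundary.

### What is new

Sections 3 and 4 replace that input by a short argument on closed manifolds. Part (c) only needs a certain form to be the Chern character of *some* class in $K(B)$. We prove this directly, without constructing an index for the fibres of $Z$.

Besides standard facts about characteristic classes and heat kernels, the proof uses:

1. **Bott integrality:** $\langle ch(a),[S^{2k}]\rangle\in\mathbb Z$ for all $a\in K(S^{2k})$ [Ha, §4.1].
2. **The local index theorem for closed fibres** and the convergence of the integral defining $\hat\eta$, both stated in Section 3. These are the results on which the definition of the eta form in (c) already rests.
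3. **Riemann–Roch on a 2-torus:** the Dirac operator twisted by a line bundle has index equal to the degree.

Some ingredients have precedents. Smoothing perturbations, or tamings, come from [MP, Bu09]. Lemmas 3 and 4 are known in substance [MP, DZ], and we give short direct proofs. The rotation in Section 4 is a familiar excision device, used for eta invariants in [Bu95]. Cutting off on the double is related to the domain-wall construction of [F+].

## 2. Parts (a) and (b), and the reduction of (c)

**Lemma 1.** *Let $X$ be compact and even-dimensional, and let $E$ be a complex bundle stably isomorphic to $TX$. If $V_0$ and $V_1$ are isomorphic over $\partial X$ as bundles with connection, then*
$$\int_XTd(E)\,(ch\,V_1-ch\,V_0)\in\mathbb Z.$$

*Proof.* We may assume $X$ connected. The form $ch\,V_1-ch\,V_0$ represents the Chern character of a class $a\in K(X,\partial X)=K_c(X^\circ)$.

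Choose a complex bundle $\nu$ of large rank with $E\oplus\nu$ trivial. It is the normal bundle of an embedding of $X$ in some $\mathbb R^{2k}$, so $\nu|_{X^\circ}$ is an open subset of $S^{2k}$. The Koszul complex $\lambda$ of $\nu$ satisfies $ch\,\lambda=u_\nu Td(\nu)^{-1}=u_\nu Td(E)$, where $u_\nu$ is the Thom class. Extend $a\lambda$ by zero to $S^{2k}$. Our integral is $\pm\langle ch(a\lambda),[S^{2k}]\rangle$, an integer. ∎

**Proof of (a).** The element $1-\zeta$ divides $N$, so it is a unit of $\mathcal O$. Each $q$-coefficient of (1) is therefore $x/(1-e^{-x})$ times a Laurent polynomial in $e^x$ over $\mathcal O$. Symmetric Laurent polynomials are combinations of characters of the unitary group. Hence
$$Ell(V)=Td(V)\sum_{j\ge0}q^j\,ch\,\Theta_j(V),$$
where $\Theta_j(V)$ is a finite $\mathcal O$-linear combination of bundles associated with $V$.

Since (1) equals $1$ at $x=0$, the virtual rank of $\Theta_j$ is zero for $j\ge1$. So $\Theta_j(E_1)$ is a combination of differences $V'-\mathrm{rk}\,V'$, with $V'$ and its connection trivialised over $\partial X$. By Lemma 1, the $q^j$-coefficient of our integral satisfies
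$$\int_XTd(E_1\oplus E_2)\,ch\big(\Theta_j(E_1)\otimes\Theta_0(E_2)\otimes F\big)\in\mathcal O .$$

Also $\widetilde{Ell}(E_1)=\sum_{1\le|I|\le m}(g_I-g_I(0))\,c_I(E_1)$, with $g_I\in\mathrm{MF}_{|I|}\otimes\mathbb Q$. The Chern monomials $c_I(E_1)$ represent rational classes of $(X,\partial X)$, and $Ell_0(E_2)ch(F)$ represents a class over $\mathbb Q(\zeta)$. The integral therefore lies in $\sum_{i\le m}\mathrm{MF}_i\otimes\mathbb Q$. ∎

**Proof of (b).** The series $\Phi$ is a rational combination of modular forms of weight at most $n+1$, and its constant term lies in $\mathrm{MF}_0\otimes\mathbb Q$. So $f(M)$ is represented by
$$\Phi-\Phi|_{q=0}=\int_B\Big(\int_{Z/B}Ell_0(E_2)\Big)\widetilde{Ell}(E)-\int_Z\pi^*\widetilde{Ell}(E).$$
The last term vanishes if the fibre has positive dimension. Otherwise it lies in $\mathrm{DC}_{n+1}$ by (a).

A change of representative adds $\mathcal O$-multiples of integrals $\int_Bch(F)\widetilde{Ell}(E)$, and a term $\int_Bd\omega\,\widetilde{Ell}(E)$. The former lie in $\mathrm{DC}_{n+1}$ by (a). The latter vanishes by Stokes' theorem, since $\widetilde{Ell}(E)|_{\partial B}=0$. ∎

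For forms on $B$, write $\alpha\sim\alpha'$ if $\alpha-\alpha'$ is closed with class in $ch\,K(B)$. The *index form* of a $\mathrm{Spin}^c$ Dirac family twisted by $V$ is $\mathcal I=\hat A\,e^{c_1/2}ch(V)$. Here $\hat A$ uses the vertical Levi-Civita connection, and $c_1$ refers to the determinant line.

**Proposition 2.** *Let $Z\to B$ be a bundle of compact even-dimensional $\mathrm{Spin}^c$ manifolds over a compact oriented base, with a twisting bundle. Suppose all data are of product type near the fibrewise boundary $Y$, and that $\ker D_Y$ has constant rank. Then*
$$\int_{Z/B}\mathcal I\ \sim\ \hat\eta(D_Y)+\tfrac12ch(\ker D_Y).$$

**Proof of (c) from Proposition 2.** By Stokes' theorem,
$$\int_{Z/B}Ell_0(E_2)=\int_{Z/B}\mathcal I^\Gamma+\int_{Y/B}cs+\text{exact}.$$
Apply the proposition to each twisting bundle $\Lambda^iE_2^*$. It shows that the bracket in (c) represents $\hat e_\Gamma$. Now use (b). ∎

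It remains to prove Proposition 2.

## 3. Eta forms of closed families

### Standard facts

A *closed family* is a bundle $\Sigma\to B$ of closed odd-dimensional $\mathrm{Spin}^c$ manifolds, with a twisting bundle, metrics, connections and a horizontal distribution. Its Dirac operator $D$ acts on the bundle $\mathcal H$ of fibrewise spinors. The sign of $D$ is the usual one for a boundary operator, so $D=-i\partial_v$ on a circle. Boundaries are oriented with the outward normal first.

The Bismut superconnection is
$$\mathbb A_t=\nabla+\sigma\Big(\sqrt t\,D-\frac{c(T)}{4\sqrt t}\Big),$$
where $T$ is the curvature of the fibration and $\sigma$ is an odd variable with $\sigma^2=1$. Let $\mathrm{Tr}^\sigma$ be the trace of the coefficient of $\sigma$, multiplied by $\pi^{-1/2}(2\pi i)^{-k}$ in form degree $2k$. For a path of superconnections put
$$\eta(\mathbb A)=\int_0^\infty\alpha_t\,dt,\qquad \alpha_t=\mathrm{Tr}^\sigma\big(\partial_t\mathbb A_t\,e^{-\mathbb A_t^2}\big).$$
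For the Bismut superconnection this integral always converges at $0$. It converges at $\infty$ if $\ker D$ has constant rank, and then it defines $\hat\eta(D)$ [BC89; BGV, Chs. 9–10].

We shall add smooth families of operators *of order zero*, meaning bounded on every Sobolev space. The curvature at $t=1$ is then $D^2+Q$, with $Q$ of order at most one. Since $\|Qe^{-rD^2}\|=O(r^{-1/2})$, the Volterra series constructs its heat operator as usual. This operator is smoothing, is uniformly bounded for times at most $1$, and obeys Duhamel's formula.

**Homotopy formula.** For a family of paths $\mathbb A^s_t$, $0\le s\le1$, put
$$\beta_t=\int_0^1\mathrm{Tr}^\sigma\big(\partial_s\mathbb A_t^s\,e^{-(\mathbb A^s_t)^2}\big)\,ds.$$
The Chern character form on $[0,1]\times[t_0,t_1]\times B$ is closed [Qu]. So Stokes' theorem gives
$$\int_{t_0}^{t_1}(\alpha_t^{1}-\alpha_t^{0})\,dt=\beta_{t_1}-\beta_{t_0}+\text{exact}.\tag{2}$$
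Such identities pass to limits, because exactness is tested by integration against closed forms supported in the interior of $B$.

**Local index theorem** ([BF, Theorem 2.10], over the base $[0,1]\times B$). Let $a$ be an imaginary 1-form on $\Sigma$ that vanishes on horizontal vectors. Let $\mathbb A_t^s=\mathbb A_t+\sigma s\sqrt t\,c(a)$ be the Bismut superconnection for the twisting connection $\nabla^V+sa$. Then
$$-\lim_{t\to0}\beta_t=\int_{([0,1]\times\Sigma)/B}\mathcal I\,\exp\Big(\frac{i}{2\pi}d(sa)\Big).\tag{3}$$

**Large time.** For large $t$, all our paths have curvature $tG^2+Q_t$. Here $G$ is $D$ plus a self-adjoint operator of order zero. The term $Q_t$ has positive form degree and is $O(\sqrt t)$ as an operator $H^1\to L^2$. The heat operator is the finite sum of integrals over simplices
$$\sum_{k\le\dim B}(-1)^k\int_{r_0+\dots+r_k=1}e^{-r_0tG^2}Q_t\cdots Q_t\,e^{-r_ktG^2}\,dr.\tag{4}$$
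Suppose the projection $P$ onto $\ker G$ has constant rank, and put $P^\perp=1-P$. The spectral theorem gives $\delta>0$ with
$$\|P^\perp e^{-rtG^2}\|_{L^2\to H^1}=O\big((rt)^{-1/2}e^{-\delta rt}\big).\tag{5}$$
If $G$ is invertible, (4) decays exponentially in trace norm, since some $r_i\ge1/(k+1)$. In that case $\eta$ converges at $\infty$, and $\beta_t\to0$ for homotopies through such paths.

### Removing the kernel

A *taming* is a smooth family $A$ of self-adjoint smoothing operators with $D+A$ invertible. Fix a smooth function $\chi$ with $\chi(t)=0$ for $t\le1$ and $\chi(t)=1$ for $t\ge2$. Put
$$\eta[A]=\eta\big(\mathbb A_t+\sigma\sqrt t\,\chi(t)A\big).$$
By (2), homotopic tamings give the same form up to an exact one.

**Lemma 3.**

(i) *If $\ker D$ has constant rank, its projection $P$ is a taming, and $\eta[P]\sim\hat\eta(D)+\frac12ch(\ker D)$.*

(ii) *Any two tamings satisfy $\eta[A]\sim\eta[A']$.*

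*Proof.* (i) Put $\Omega_t=P\nabla P+P^\perp\mathbb A_tP^\perp-\mathbb A_t$. This is a smoothing operator of positive form degree. In trace norm, as $t\to\infty$,
$$\Omega_t=O(1),\qquad P\Omega_tP=O(t^{-1/2}),\qquad P^\perp\Omega_tP^\perp=0 .\tag{6}$$
Add $s\chi(2t)\Omega_t$ to both the tamed and the untamed path. In both cases $\beta_t=0$ for small $t$. We claim that $\beta_t\to0$ as $t\to\infty$. For the tamed path this follows from invertibility.

For the untamed path, insert $P+P^\perp$ at each heat factor of (4). By (6), only terms containing some $P$ contribute to $\beta_t$. Use the time variable of that factor to solve the constraint $\sum r_i=1$. Then:

- each $P^\perp$ contributes $O(t^{-1})$, by integrating (5);
- each $Q_t$ contributes $O(\sqrt t)$;
- a $Q_t$ between two $P$'s contributes only $O(1)$, because $PD=DP=0$.

Each $P^\perp$ is adjacent to at most two $Q_t$'s, and to only one if it is at an end. So each term is $O(1)$, and it is $O(t^{-1/2})$ if it begins or ends with $P^\perp$. Together with (6), this gives $\beta_t=O(t^{-1/2})$.

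By (2), we may compute $\eta[P]-\hat\eta(D)$ from the two paths at $s=1$. They agree for $t\le1$. For $t\ge1$ they are block diagonal and differ only on $\ker D$. There they are $P\nabla P+\sigma r$ and $P\nabla P$, with $r=\sqrt t\,\chi(t)$. The difference is thus
$$\pi^{-1/2}\int_0^\infty e^{-r^2}dr\cdot ch(\ker D)=\tfrac12ch(\ker D).$$

(ii) We allow a trivial summand $\mathbb C^m$, with superconnection $d$ and $D=0$. A taming of this summand is an invertible Hermitian matrix function $h$, with positive and negative eigenbundles $V_\pm$. Deform $h$ to $h/|h|$ and make $d$ block diagonal as in (i). The same Gaussian integral gives
$$\eta[h]\sim\tfrac12(ch\,V_+-ch\,V_-)\sim-\tfrac m2.\tag{7}$$

We need one approximation fact. *A norm-continuous family of compact self-adjoint operators is a uniform limit of families $R\varepsilon R^*$, where $R:\mathbb C^m\to\mathcal H$ is given by smooth sections and $\varepsilon$ is a constant diagonal matrix of signs.* Near a point of $B$ this follows from the spectral theorem. Local choices $R_j$ combine to $R=(\varphi_jR_j)_j$, where $\sum\varphi_j^2=1$.

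Put $G=D+A$ and $G'=D+A'$. After a small homotopy of $A'$, we may assume $G'=G-R\varepsilon R^*$. Put $h=\varepsilon-R^*G^{-1}R$ and consider the two paths
$$\begin{pmatrix}G'+s^2R\varepsilon R^*&sR\\ sR^*&\varepsilon\end{pmatrix},\qquad
\begin{pmatrix}G&sR\\ sR^*&h+s^2R^*G^{-1}R\end{pmatrix},\qquad 0\le s\le 1.$$
The first has constant Schur complement $G'$, so it is invertible. The second has constant Schur complement $h$ and equals the first at $s=1$. Hence $h$ and the second path are invertible too.

So $A'\oplus\varepsilon$ and $A\oplus h$ are homotopic tamings of $D\oplus0$. This gives $\eta[A']+\eta[\varepsilon]\sim\eta[A]+\eta[h]$, and (7) finishes the proof. ∎

For a closed family that admits a taming, let $\xi$ be the class of $\eta[A]$ modulo $\sim$. It is additive under disjoint union. If the kernel has constant rank, it is the class of $\hat\eta+\frac12ch(\ker)$.

**Lemma 4.** *Let $\Sigma_0$ be a closed family that admits a taming, with Bismut superconnection $\mathbb A_t$. Let $C$ be self-adjoint of order zero, and put $\mathbb A_t^s=\mathbb A_t+\sigma s\sqrt t\,C$. Suppose a smooth unitary family, of order zero along with its inverse, carries $\mathbb A_t^1$ to the Bismut superconnection of a closed family $\Sigma_1$. Then $\Sigma_1$ admits a taming, and*
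$$\xi(\Sigma_1)-\xi(\Sigma_0)\sim-\lim_{t\to0}\beta_t$$
*whenever $\beta_t$ converges uniformly to a smooth form.*

*Proof.* Let $G=D+A_0$ for a taming $A_0$, and let $\kappa>\sup_B\|C\|$. Every eigenvalue of $G+\kappa^2G^{-1}$ has modulus at least $2\kappa$. Approximate the compact family $A_0+\kappa^2G^{-1}$ to within $\kappa$ by a self-adjoint smoothing family $A$. Then $D+A+sC$ is invertible for all $s\in[0,1]$. Apply (2) to $\mathbb A_t^s+\sigma\sqrt t\,\chi(t)A$. ∎

## 4. Proof of Proposition 2

Form the fibrewise double of $Z$ with a neck inserted, and also the neck closed up:
$$W=Z\cup_Y([-2,2]\times Y)\cup_Y(-Z),\qquad W'=(\mathbb R/4\mathbb Z)\times Y.$$
All geometric data extend, because they are of product type. Let $u$ be the neck coordinate. Give $S^1=\mathbb R/\mathbb Z$ the coordinate $v$ and the antiperiodic spin structure, and put
$$\Sigma=S^1\times W,\qquad \Sigma'=S^1\times W'=T^2\times Y.$$
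These closed families share the neck $\{|u|<2\}$. The operator $D_\Sigma$ is invertible, since $D_\Sigma^2=D_{S^1}^2+D_W^2>0$.

Let $\rho$ be a smooth function on $W$ that depends only on $u$ in the neck, equals $1$ on $Z\cup\{u\le-\frac12\}$, and equals $0$ on $\{u\ge\frac12\}\cup(-Z)$. Let $L$ be the trivial line bundle on $\Sigma$ with connection
$$d-2\pi i\rho\,dv.$$
Outside $\{|u|\le\frac12\}$ it has a parallel unit section, namely $e^{2\pi iv}$ where $\rho=1$ and $1$ where $\rho=0$. We use this section to identify $L$ there with the trivial flat bundle.

In particular, the restriction of $L$ to the neck closes up to a line bundle $L'$ on $\Sigma'$, pulled back from $T^2$. The torus is oriented by $dv\wedge du$, so
$$\deg L'=\int_{T^2}d\rho\wedge dv=1.$$
Write $\Sigma_L$ and $\Sigma'_{L'}$ for the families with these additional twists. We prove the three relations
$$\int_{Z/B}\mathcal I\ \sim\ \xi(\Sigma_L)-\xi(\Sigma)\ \sim\ \xi(\Sigma'_{L'})-\xi(\Sigma')\ \sim\ \hat\eta(D_Y)+\tfrac12ch(\ker D_Y).\tag{8}$$

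**The left relation: vary the connection.** Apply Lemma 4 and (3) with $a=-2\pi i\rho\,dv$. We have
$$\exp\Big(\frac i{2\pi}d(sa)\Big)=1+\rho\,ds\wedge dv+s\,d\rho\wedge dv.$$
So $\Sigma_L$ admits a taming, and $\xi(\Sigma_L)-\xi(\Sigma)\sim\int_{W/B}\rho\,\mathcal I$. On the neck, $\mathcal I$ is pulled back from $Y$ and contributes nothing. The integral is therefore $\int_{Z/B}\mathcal I$.

**The right relation: separate variables.** Let $\ell$ be a line bundle on $T^2$, with Dirac operator $D_\ell$ and chirality $\gamma$. On $T^2\times Y$ the superconnection is
$$\sigma\sqrt t\,D_\ell+\Big[\nabla+\sigma\gamma\Big(\sqrt t\,D_Y-\frac{c(T)}{4\sqrt t}\Big)\Big].$$
The two summands anticommute, so the heat operator factors. The derivative of the first summand reverses chirality and contributes no trace. The second gives the eta integrand of $Y$, multiplied by
$$\mathrm{Tr}(\gamma e^{-tD_\ell^2})=\operatorname{ind}D_\ell=\deg\ell.$$
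The kernel is $\ker D_\ell\otimes\ker D_Y$. It has constant rank, and $\dim\ker D_\ell\equiv\deg\ell \pmod 2$. By Lemma 3,
$$\xi(\Sigma'_\ell)\sim\deg\ell\cdot\big(\hat\eta(D_Y)+\tfrac12ch(\ker D_Y)\big).$$
Take $\ell=L'$ and $\ell$ trivial.

**The middle relation: exchange the necks.** Let $\theta(u)$ be smooth, equal to $\pi/2$ for $|u|\le1$, and zero for $|u|\ge\frac32$ and off the neck. Define
$$U:\mathcal H(\Sigma_L)\oplus\mathcal H(\Sigma')\to\mathcal H(\Sigma)\oplus\mathcal H(\Sigma'_{L'}),$$
$$U(x,y)=(x\cos\theta-y\sin\theta,\ x\sin\theta+y\cos\theta).$$
This makes sense because $\sin\theta$ is supported in the common neck, where $L=L'$, and $\cos\theta$ is supported where $L$ and $L'$ are trivialised. The map $U$ is unitary.

Let $\mathbb A_t$ and $\mathbb A'_t$ be the Bismut superconnections of the source and target. Since $\theta$ is constant in horizontal directions,
$$U^{-1}\mathbb A_t'U=\mathbb A_t+\sigma\sqrt t\,C,\qquad C=c(d\theta)J,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
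The operator $C$ is self-adjoint of order zero. By Lemma 4, it suffices to show that $\beta_t\to0$ as $t\to0$.

Put $\mathbb F=(\mathbb A_1+\sigma sC)^2$. In form degree $p$, the operator $e^{-(\mathbb A^s_t)^2}$ is $t^{-p/2}e^{-t\mathbb F}$. So it is enough to prove, uniformly in $s$ and on $B$, that
$$\mathrm{Tr}(e^{-t\mathbb F}C)=O(t^\infty).\tag{9}$$

The operator $C$ is supported in $\mathcal N=\{\frac12<|u|<2\}$. Over $\mathcal N$, both summands of the source are copies of the same part of $\Sigma'$. Let $\mathbb F_0$ be the curvature of the Bismut superconnection of $\Sigma'$ at $t=1$. On $\mathcal N$, the operator $\mathbb F$ agrees with
$$\mathbb F'=e^{-s\theta J}(\mathbb F_0\oplus\mathbb F_0)\,e^{s\theta J},$$
which is a differential operator defined on all of $\Sigma'$. Since $C$ commutes with $e^{s\theta J}$,
$$\mathrm{Tr}(e^{-t\mathbb F'}C)=\mathrm{Tr}\big(e^{-t\mathbb F_0}c(d\theta)\big)\cdot\operatorname{tr}J=0.$$

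Choose $\varphi(u)$ with compact support in $\mathcal N$ and equal to $1$ near the support of $C$. Then $\mathbb F\varphi=\mathbb F'\varphi$, and Duhamel's formula gives
$$\varphi\,e^{-t\mathbb F'}C-e^{-t\mathbb F}C=\int_0^te^{-(t-r)\mathbb F}\,[\mathbb F',\varphi]\,e^{-r\mathbb F'}C\,dr.$$
The supports of $d\varphi$ and $C$ are disjoint. By the off-diagonal decay of the heat kernel on $\Sigma'$, the operator $[\mathbb F',\varphi]e^{-r\mathbb F'}C$ is $O(r^\infty)$ in trace norm. The factor $e^{-(t-r)\mathbb F}$ is uniformly bounded. The first term on the left has trace zero, because $C\varphi=C$. This proves (9).

All three relations in (8) hold. This proves Proposition 2 and completes the proof of the theorem. ∎

## References

[APS] M. F. Atiyah, V. K. Patodi, I. M. Singer, *Spectral asymmetry and Riemannian geometry I*, Math. Proc. Cambridge Philos. Soc. 77 (1975).

[BC89] J.-M. Bismut, J. Cheeger, *η-invariants and their adiabatic limits*, J. Amer. Math. Soc. 2 (1989).

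[BC90] J.-M. Bismut, J. Cheeger, *Families index for manifolds with boundary, superconnections, and cones I, II*, J. Funct. Anal. 89 and 90 (1990); *Remarks on the index theorem for families of Dirac operators on manifolds with boundary*, in *Differential Geometry*, Longman, 1991.

[BF] J.-M. Bismut, D. S. Freed, *The analysis of elliptic families II*, Comm. Math. Phys. 107 (1986).

[BGV] N. Berline, E. Getzler, M. Vergne, *Heat Kernels and Dirac Operators*, Springer, 1992.

[BN] U. Bunke, N. Naumann, *The f-invariant and index theory*, Manuscripta Math. 132 (2010); arXiv:0808.0257.

[Bu95] U. Bunke, *On the gluing problem for the η-invariant*, J. Differential Geom. 41 (1995).

[Bu09] U. Bunke, *Index theory, eta forms, and Deligne cohomology*, Mem. Amer. Math. Soc. 198 (2009).

[DZ] X. Dai, W. Zhang, *Higher spectral flow*, J. Funct. Anal. 157 (1998).

[F+] H. Fukaya, M. Furuta, S. Matsuo, T. Onogi, S. Yamaguchi, M. Yamashita, *The Atiyah–Patodi–Singer index and domain-wall fermion Dirac operators*, Comm. Math. Phys. 380 (2020).

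[Ha] A. Hatcher, *Vector Bundles and K-Theory*, online book.

[HBJ] F. Hirzebruch, T. Berger, R. Jung, *Manifolds and Modular Forms*, Vieweg, 1992.

[La] G. Laures, *On cobordism of manifolds with corners*, Trans. Amer. Math. Soc. 352 (2000).

[MP] R. B. Melrose, P. Piazza, *Families of Dirac operators, boundaries and the b-calculus*, J. Differential Geom. 46 (1997).

[Qu] D. Quillen, *Superconnections and the Chern character*, Topology 24 (1985).

[St] R. E. Stong, *Notes on Cobordism Theory*, Princeton University Press, 1968.

[vB08] H. von Bodecker, *On the geometry of the f-invariant*, arXiv:0808.0428.

[vB14] H. von Bodecker, *An analytical formula for the f-invariant of circle transfers*, arXiv:1412.5886.
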